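# Fundamental classes of finite groups of Lie type and a counterexample to Tezuka's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Grodal–Lahtinen fundamental class of $G(q)$ exists, for every simply connected $\ell$-compact group $G$ and every $q\equiv1\pmod\ell$. This settles the eight exceptional cases they left open and corrects their result for spin groups. We also show that Tezuka's conjectured ring isomorphism fails for $\mathrm{Spin}_{14}(\mathbb F_5)$, but holds for every connected group, compatibly with Steenrod operations, once $q$ is $\ell$-adically close enough to $1$.

## 1. Introduction

Fix a prime $\ell$. Cohomology has coefficients in $k=\mathbb F_\ell$ unless stated otherwise. Let $BG$ be a connected $\ell$-compact group of dimension $d$. For $q\in\mathbb Z_\ell^\times$, let $BG(q)$ be the homotopy fixed point space of the Adams operation $\psi^q$. For a Lie group and a prime power $q$, this is the $\ell$-completed classifying space of the split group $\mathbf G(\mathbb F_q)$ [F, FM].

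There is a fibration $G\to BG(q)\to BG$. Following [GL], $G(q)$ *has a fundamental class* if $H^d(BG(q))\to H^d(G)$ is nonzero.

Tezuka conjectured that $H^*(\mathbf G(\mathbb F_q))\cong H^*(LBG)$ as rings whenever $q\equiv1\pmod\ell$, or $q\equiv1\pmod4$ if $\ell=2$ (see [T, K1, K2]).

### Previous results

The strongest results I know of are those of Grodal and Lahtinen. I refer to the five main theorems of their introduction as Theorems 1–5.

1. For semisimple $G$, a fundamental class exists if and only if $H^*(BG(q))$ is free of rank one over the string topology ring $\mathbb H^*(LBG)$. The two cohomologies are then isomorphic as $H^*(BG)$-modules, and their associated graded algebras are isomorphic [GL, Theorems 1, 2].
2. For semisimple $G$, the $q$ admitting a fundamental class form an open subgroup of $\mathbb Z_\ell^\times$ [GL, Theorem 3]. This refines Kameko's additive isomorphism for $q$ close to $1$ [K1]. The explicit bound in [GL, Theorem 6.1] requires $v_\ell(q-1)>d^2+d$.
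3. For simply connected $G$ and $q\equiv1\pmod\ell$, [GL, Theorem 4] asserts existence outside eight open cases: $E_6,E_7,E_8$ at $2$; $F_4,E_6,E_7,E_8$ at $3$; and $E_8$ at $5$.
4. Ring isomorphisms are known in many cases where $H^*(BG)$ is polynomial, by work of Kishimoto–Kono, Kaji, Kameko and others; see [GL, Theorem 5] and [K2].

### New results

**Theorem A.** *Let $BG$ be a simply connected $\ell$-compact group and $q\equiv1\pmod\ell$. Then $G(q)$ fails to have a fundamental class if and only if $q\not\equiv1\pmod{\ell^2}$ and one of the following holds:*

- *$\ell=3$ and $G$ has a factor $E_8$;*
- *$\ell=2$ and $G$ has a factor $\mathrm{Spin}(n)$ with $n\equiv2\pmod4$ and $n\ge14$.*

By untwisting [GL, Theorem 1.4], this also decides the twisted cases of [GL, Theorem 4].

**Theorem B.** *Let $n\equiv6\pmod8$, $n\ge14$, and let $q\equiv5\pmod8$ be a prime power. The rings $H^*(\mathrm{Spin}_n(\mathbb F_q);\mathbb F_2)$ and $H^*(LB\mathrm{Spin}(n);\mathbb F_2)$ are not isomorphic. Thus Tezuka's conjecture is false, even for a simple, simply connected group with a fundamental class.*

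**Theorem C.** *For every connected $\ell$-compact group, $H^*(BG^{h\sigma})\cong H^*(LBG)$ as $H^*(BG)$-algebras over the Steenrod algebra for all $\sigma$ in a finite-index subgroup of $\mathrm{Out}(BG)$. In particular this holds for $\sigma=\psi^q$ with $q$ sufficiently close to $1$.*

Such an isomorphism was anticipated, but not proved, in [GL, §6.1].

**Theorem D.** *(a) If $BG$ is connected of rank $r\geq 1$ and $\ell^j>r$, then $G(q)$ has a fundamental class for all $q\in1+2\ell^j\mathbb Z_\ell$.*

*(b) Let $\ell$ be odd, $m\ge3$, $G=SU(\ell^m)/\mu_\ell$ and $q\equiv1\pmod\ell$. If $G(q)$ has a fundamental class, then $q\equiv1\pmod{\ell^{m-1}}$. So for these groups (a) is sharp to within one power of $\ell$.*

Two remarks on scope:

- The spin exception in Theorem A contradicts [GL, Proposition 7.4], and hence that case of [GL, Theorem 4]. Their proof uses [K2], which takes the diagonal subgroup of $SO_n$ and its Weyl group $S_n$ to be rational. That is correct for the form $\sum x_i^2$, but this form is not split when $n\equiv2$ and $q\equiv3\pmod4$. I do not use that proposition.
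- In the exceptional cases of Theorem A, I do not determine whether the Betti numbers of $BG(q)$ and $LBG$ differ.

**Reduction of Theorem A.** A product has a fundamental class exactly when each factor does. Factors with polynomial cohomology have one when $q\equiv1\pmod\ell$ [GL, Propositions 1.2, A.4]. By [GL, Theorem A.2], it remains to treat the eight cases in item 3, and $\mathrm{Spin}(n)$ for $n\ge10$ at $\ell=2$. This is done in §§4–6.

## 2. Ample subgroups

In §§2–7, $G$ is a compact connected Lie group with maximal torus $T$, cocharacter lattice $L$ of rank $r$, and Weyl group $W$. Write $\Delta$ for the product of the positive roots, and $T[n]$ for the $n$-torsion of $T$.

We use the localization formula $\int_Mu=\int_{M^E}u/e(\nu)$, where $\nu$ is the normal bundle of the fixed set. It holds over $k$ for an elementary abelian $\ell$-group $E$, and over $\mathbb Q$ for a torus [AP].

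Let $K\le H$ be compact Lie groups whose component groups are $\ell$-groups. Then $H/K$ has an invariant $k$-orientation. Call $K$ **ample** in $H$ if some $u\in H^{\dim H/K}(BK)$ has $\int_{H/K}u\ne0$. Equivalently, the $H^*(BH)$-linear fibre integration map $H^*(BK)\to H^*(BH)$ is onto. For a maximal torus this says that Grothendieck's torsion index is prime to $\ell$.

**Lemma 2.1.**

(a) *Ampleness is transitive, and a subgroup containing an ample subgroup is ample.*

(b) *If $\ell\nmid\chi(H/K)$, then $K$ is ample.*

(c) *If $f:H\to H'$ makes $H$ transitive on $H'/K'$, and $K'$ is ample, then $f^{-1}(K')$ is ample.*

(d) *Ampleness is preserved by products, and by wreath products with a permutation $\ell$-group.*

*Proof.* For (a), compose integration maps. For (b), use the Euler class of $\mathfrak h/\mathfrak k$. For (c), pull back. For (d), use cross products and Steenrod's extension of $u^{\times m}$ to a wreath product. ∎

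The next lemma generalizes the role of the diagonal subgroup in [K2].

**Lemma 2.2.** *If $i:K\to G$ is an ample subgroup and $\psi^q\circ Bi\simeq Bi$ as maps to $BG^\wedge_\ell$, then $G(q)$ has a fundamental class.*

*Proof.* Let $Y$ and $Y_K$ be the pullbacks of $BG(q)$ to $BG$ and $BK$. Then $H^*(Y)=H^*(BG(q))$. By hypothesis, $Y_K$ is fibre homotopy equivalent to the pullback of the free loop fibration.

On $LBG\simeq G_{hG}$, the class dual to the fixed point $1$ restricts to a generator of $H^d(G)$. Hence some $y\in H^d(Y_K)$ does so too. Let $u$ witness ampleness, and integrate $yu$ along $Y_K\to Y$. Over a fibre of $Y\to BG$, this bundle is the product with $G/K$, and $u$ is a top class of $G/K$. So the integral restricts to a nonzero class in $H^d(G)$. ∎

Let $\mathbf G$ be the split group scheme, and let $\widetilde W\le\mathbf G(\mathbb Z)\cap G$ be the Tits extension of $W$ by $T[2]$. For an $\ell$-subgroup $P\le W$, choose a Sylow $\ell$-subgroup $\widetilde P$ of its preimage and put
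$$S_j(P)=T[\ell^j]\widetilde P.$$
For odd $\ell$ this is $T[\ell^j]\rtimes P$.

For a prime $p\neq\ell$, embed the Witt vectors $\mathcal O$ of $\overline{\mathbb F}_p$ in $\mathbb C$. If $\ell^j\mid p-1$, then $S_j(P)\le\mathbf G(\mathbb Z_p)$.

**Proposition 2.3.** *Let $\ell^j>2$, and let $p$ be a prime with $v_\ell(p-1)=j$.*

(a) *If a finite $\ell$-group $S\le\mathbf G(\mathbb Z_p)\cap G$ is ample in $G$, then $G(q)$ has a fundamental class for all $q\equiv1\pmod{\ell^j}$.*

(b) *Let $\ell$ be odd and $S=S_j(P)$, with $P$ Sylow in $W$. If $G(p)$ has a fundamental class, then $\int_{G/S}u\ne0$ for some $u\in H^d(\mathbf G(\mathbb F_p))$.*

*Proof.* The comparison of [F, Proposition 8.8, Theorem 12.2] and [FM, Theorem 1.4] is induced by $B\mathbf G_{\overline{\mathbb F}_p}\to B\mathbf G_{\mathcal O}\leftarrow B\mathbf G_{\mathbb C}$. It gives a map $\rho:B\mathbf G(\mathbb F_p)\to BG^\wedge_\ell$ with $\psi^p\rho\simeq\rho$, which lifts to a mod $\ell$ equivalence with $BG(p)$. By naturality for the constant group scheme $S$, the map $Bi:BS\to BG^\wedge_\ell$ is reduction mod $p$ followed by $\rho$.

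(a) The set $[BS,BG^\wedge_\ell]$ is finite [DZ]. So the stabilizer of $Bi$ in $\mathbb Z_\ell^\times$ has finite index, and is therefore open. It contains $p$, hence $1+\ell^j\mathbb Z_\ell$. Apply Lemma 2.2.

(b) Since $v_\ell(p^a-1)=j+v_\ell(a)$, the order formula shows that $S$ is Sylow in $\mathbf G(\mathbb F_p)$. Let $F$ and $F_S$ be the homotopy fibres of $\rho$ and $Bi$. The base is simply connected, so Eilenberg–Moore identifies $H^*(F)$ with $H^*(G)$ and $H^*(F_S)$ with $H^*(G/S)$. By hypothesis some $u$ is nonzero in $H^d(F)$. It stays nonzero on the covering $F_S\to F$, whose degree is prime to $\ell$. ∎

**Lemma 2.4.** *Let $G$ act on a closed oriented manifold $M$. Suppose that $M^E$ is finite for some elementary abelian $\ell$-subgroup $E$, and that a central $\ell$-element $z$ has no fixed point on $M$. Then every class in $H_G^{\dim M}(M)$ has integral zero.*

*Proof.* Localize with respect to $E$. The contributions of $x$ and $zx$ are equal, and every $\langle z\rangle$-orbit has size divisible by $\ell$. ∎

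## 3. Tori, and the proof of Theorem D

Write $\det\in H^r(L/\ell^j)$ for the product of a basis of $H^1$. The next lemma uses polynomial cochains, in the sense of Passi.

**Lemma 3.1.** *Let a finite $\ell$-group $P$ act on a lattice $L$ of rank $r<\ell^j$. Then $\det$ extends to $(L/\ell^j)\rtimes P$.*

*Proof.* Let $\mathcal P^n$ consist of the cochains $k[L^n]\to k$ that vanish on the $(r+1)$-st power of the augmentation ideal. These form a $P$-stable subcomplex of $C^*(L)$. Since $t^{\ell^j}-1=(t-1)^{\ell^j}$, it lies in $C^*(L/\ell^j)$.

Filter by powers of the augmentation ideal. The graded pieces are the parts of weight at most $r$ in the dual bar complex of $\mathrm{Sym}(L/\ell)$. That complex has exterior cohomology, so $\dim H^i(\mathcal P)\le\binom ri$. Products of linear forms show that $H^i(\mathcal P)\to H^i(L)$ is onto. Thus $\mathcal P\to C^*(L)$ is a quasi-isomorphism, and $\det$ spans $H^r(\mathcal P)$.

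Passing to hypercohomology gives a map $H^*(L\rtimes P)\to H^*((L/\ell^j)\rtimes P)$. Apply it to the class dual to the $P$-fixed point $0$ of the torus $BL$. ∎

If $\det$ extends to $S_j(P)$, then $S_j(P)$ is ample in $T\widetilde P$, because $\det$ is the top class of $T/T[\ell^j]$.

*Proof of Theorem D.* (a) Every connected $\ell$-compact group is the product of a completed Lie group and a group with polynomial cohomology [AGMV, AG]. So assume that $G$ is a Lie group, and let $P$ be Sylow in $W$. Then $T\widetilde P$ is ample by Lemma 2.1(b).

For odd $\ell$, Lemma 3.1 makes $S_j(P)$ ample. For $\ell=2$, inflate the class from $S_{j+1}(P)/T[2]\cong(L/2^j)\rtimes P$; this makes $S_{j+1}(P)$ ample. Apply Proposition 2.3(a).

(b) Suppose that $G(q)$ has a fundamental class and $j=v_\ell(q-1)<m-1$. By item 2 of §1 and Proposition 2.3(b), $S=S_j(P)$ is ample for $P$ Sylow.

The irreducible Heisenberg subgroup $\ell^{1+2m}\le SU(\ell^m)$ has elementary abelian image $E$ in $G$, with $\mathfrak g^E=0$. So $(G/S)^E$ is finite. A generator of $Z(G)$ has order $\ell^{m-1}$, so it lies outside $S$ and fixes no point of $G/S$. This contradicts Lemma 2.4. ∎

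For odd $\ell$ and elementary abelian $V$, we regard $H^*(V)=S(V^*)\otimes\Lambda(V^*)$ as polynomial differential forms. A linear form $x$ has degree $2$, and $dx$ has degree $1$. The **top coefficient** of a class on a group containing $V$ is the coefficient of $\det$ in its restriction to $V$.

**Lemma 3.2.** *Let $\ell$ be odd, and suppose that the roots are distinct nontrivial characters of $V=T[\ell]$. If $u\in H^d(S_1(P))$ has top coefficient $f$, then*
$$\int_{G/S_1(P)}u=\pm\sum_{w\in W/P}w(f/\Delta).$$

*Proof.* Integration over $T/V$ gives a class on $B(T\widetilde P)$ that restricts to $\pm f$ on $BT$.

If $V$ normalizes a maximal torus, the complexified Lie algebra of that torus is a sum of $V$-eigenspaces. It contains no root vector, since root vectors are nilpotent. So the torus is $T$, and $(G/T\widetilde P)^V=W/P$. Now localize. ∎

## 4. Theorem A at the prime 2

### 4.1. Existence for $q\equiv1\pmod4$

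The diagonal subgroup $\mathrm{Diag}_n\le SO(n)$ is ample, because the cohomology of the real flag manifold is generated by the classes of its tautological lines. Its preimage in $\mathrm{Spin}(n)$ is ample too. This preimage is defined over $\mathbb Z_5$ for the form $\sum x_i^2$, which is split over $\mathbb Z_5$. So Proposition 2.3(a) applies.

Let $G=E_6,E_7,E_8$, and let $m=4,7,8$ respectively. The numbers of subsystems of type $A_1^m$ are $135$, $135$ and $2025$. They are odd, so a Sylow $2$-subgroup $P\le W$ preserves one such subsystem, and contains its reflections. Let $J$ be the corresponding central product of copies of $SU(2)$. Then $H=JT\widetilde P$ is ample.

The adjoint action gives $H\to SO(3)\wr P'$ for a $2$-group $P'\le S_m$. The Tits group permutes the Chevalley root vectors up to sign, so $\widetilde P$ maps into $\mathrm{Diag}_3\wr P'$.

For $E_6$ we need a second homomorphism. The $J$-invariants of the $27$-dimensional representation are three weight lines. Any two of their weights form a basis for the characters of $JT/J$. The $2$-group $P$ preserves a pair of these lines. This gives $H\to S^1\wr C_2$, taking $\widetilde P$ into $\{\pm1\}\wr C_2$.

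Let $\Gamma\le H$ be the preimage of $\mathrm{Diag}_3\wr P'$, or for $E_6$ the preimage of its product with $\{\pm1\}\wr C_2$. It is ample by Lemma 2.1(c),(d). Modulo $\widetilde P$, each element of $\Gamma$ is represented by some $t\in T$ with $t^2\in Z(J)$, so $t^4=1$. Hence $\Gamma\le S_2(P)$, and Proposition 2.3(a) applies.

By item 2 of §1, only $q=-1$ remains to be decided. If $-1\in W$, then $\psi^{-1}\simeq\mathrm{id}$. This leaves $E_6$ and $\mathrm{Spin}(n)$ with $n\equiv2\pmod4$.

### 4.2. Existence for $E_6$ and $\mathrm{Spin}(10)$ with $q=-1$

The Chevalley involution $\theta$ induces $\psi^{-1}$. Let $H$ be either the Levi subgroup $\mathrm{Spin}(10)T\le E_6$ or $\mathrm{Spin}(10)$ itself. The Levi subgroup is ample, since its quotient has Euler characteristic $27$. By Lemma 2.2, it suffices to prove that $K=H^\theta$ is ample in $H$.

**Weights.** Let $A$ be the $2$-torsion of the maximal torus of $H$, and first let $H$ be the Levi subgroup. Then $A^*$ is the $E_6$ lattice mod $2$, with its quadratic form $\mathsf q$ of minus type. The positive roots of $E_6$ are the $36$ nonsingular vectors. The weights of the $27$-dimensional representation are the nonzero singular vectors.

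That representation restricts to $H$ as $1+10+16$. Let $\zeta$ be the weight of the first summand, and write $A^*=\langle\zeta,\eta\rangle\perp U_0$ with $\zeta,\eta$ a hyperbolic pair. The space $U_0$ has five nonzero singular vectors $y_i$, with sum zero. Then:

- the summand $10$ has weights $y_i$ and $y_i+\zeta$;
- the summand $16$ has weights $\eta+v+\mathsf q(v)\zeta$, for $v\in U_0$;
- $\Delta_H=\prod_{i<j}(y_i+y_j)(y_i+y_j+\zeta)$.

For $\mathrm{Spin}(10)$, set $\zeta=0$. In both cases the roots are nonzero on $A$ and the $16$ weights are distinct. So the Weyl group acts faithfully on $A$, and the centralizer of $A$ is the maximal torus, which we call $T$.

**An integration formula.** The map $h\mapsto h\theta(h)^{-1}$ embeds $H/K$ in $H$, with $A$ acting by conjugation. Therefore $(H/K)^A=T/A$. In its $A$-equivariant cohomology, a character $t$ of $A$ becomes $t+dt$, where $dt\in H^1(T/A)$ has square zero. Localization gives
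$$\int_{H/K}u=\Phi(u|_A/\Delta_H),$$
where $\Phi(F)=\partial_1\cdots\partial_rF$ is the top coefficient of $F(t+dt)$.

As in Frobenius splitting computations, we use the rule
$$\Phi(tF)|_{t=0}=\Phi(F|_{t=0}).\tag{1}$$
It holds for a linear form $t$ along which $F$ has no pole. The right side has one variable fewer.

**Classes on $BK$.** The group $K$ lies in the split real form, so the representations above have real forms on $K$. Their Stiefel–Whitney classes restrict on $A$ to the elementary symmetric functions of the weights.

The double cover $Sp(4)\to E_6^\theta$ defines a class $\xi$ of degree $2$. This metaplectic cover is nontrivial on each root $SO(2)$, so $\xi|_A$ is a $W$-invariant quadratic form equal to $1$ on coroots. It is constant on the other $27$ nonzero vectors, and it has a nontrivial zero. So it is the standard form:
$$\xi|_A=\zeta\eta+e_2(y_1,\dots,y_5).$$

For the Levi subgroup take $u=w_{16}(16)\,w_8(10)\,\xi$, of degree $26=\dim H/K$. For $\mathrm{Spin}(10)$, the group $K$ maps to $SO(5)\times SO(5)$. Take $u=w_{16}(16)\,w_2w_3w_4$, of degree $25$, using one $SO(5)$ factor, whose weights are the $y_i$.

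**The computation.** Apply (1) to $\eta$ and then to $y_5$. Let $e_i$ now denote the elementary symmetric functions of $y_1,\dots,y_4$, so that $e_1=0$. The remaining fourteen factors of $w_{16}$ cancel against $\Delta_H$. This leaves the denominator
$$\prod_{i<j\le4}(y_i+y_j)=e_3^2.$$
For $\mathrm{Spin}(10)$ the integral is therefore $\Phi(e_2e_4/e_3)$.

For the Levi subgroup, $w(10)=(1+\zeta)\prod_{i\le4}(1+y_i)(1+y_i+\zeta)$. Put $e=1+e_2+e_3+e_4$. The coefficient of $\zeta$ is $e^2+e\,e_3$, whose degree $7$ part is $e_3e_4$. The integral is a constant, so we may evaluate it at $\zeta=0$. We again obtain $\Phi(e_2e_4/e_3)$.

Finally, (1) applied to $y_4$ gives
$$\Phi(e_2e_4/e_3)=\Phi(y_1^2+y_1y_2+y_2^2)=1.$$
Thus $K$ is ample in both cases.

### 4.3. Nonexistence for $\mathrm{Spin}(n)$ with $n\equiv2\pmod4$, $n\ge14$, $q=-1$

Let $e_1,\dots,e_n$ now be Clifford generators. A doubly even code $\mathcal C\le\mathbb F_2^n$ gives an elementary abelian subgroup $E_{\mathcal C}=\{\pm e_I:I\in\mathcal C\}$. This correspondence is standard [Wo].

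A finite set of binary vectors defines a code, whose words are the restrictions of linear forms. The following sets give doubly even codes.

- $\mathcal C_7$: the nonzero vectors of $\mathbb F_2^3$.
- $\mathcal C_8$: the complement of a hyperplane in $\mathbb F_2^4$.
- $\mathcal C_{18}$: start with $\mathbb F_2^4\setminus0$, and choose three disjoint triples $\{a,b,a+b\}$. Replace each by $f+\{0,a,b,a+b\}$, using a new basis vector $f$ each time. This is the switching construction for divisible codes; each replacement changes a weight by $0$ or $4$.

Add copies of $\mathcal C_8$ to $\mathcal C_7\oplus\mathcal C_7$ or to $\mathcal C_{18}$. For each $n$ in question, we get a doubly even code $\mathcal C$ of length $n$ with pairwise distinct coordinate functionals.

The map $\psi^{-1}$ is induced by conjugation with $e_1$. So $BG(-1)\to BG$ is mod $2$ equivalent to the Borel fibration of $M=\mathrm{Pin}(n)\setminus\mathrm{Spin}(n)$ under conjugation.

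An element centralizing $E_{\mathcal C}$ maps to a diagonal matrix, so $M^{E_{\mathcal C}}$ is finite. The central element $e_1\cdots e_n$ acts on $M$ by $x\mapsto-x$. By Lemma 2.4 there is no fundamental class. This proves Theorem A for $\ell=2$. ∎

*Remark.* Here $\psi^{-1}$ acts trivially on $H^*(BG)$. By [Q2], this ring is generated by Stiefel–Whitney classes of the vector and real spin representations, and both are invariant when $n\equiv2\pmod4$. So [GL, Question 1.7(1)] has a negative answer.

## 5. Existence at odd primes

### 5.1. $E_8$ at the prime 5

The subgroup $H=(SU(5)\times SU(5))/C_5$ is ample, since $\chi(E_8/H)=48384$. Let $x_i,y_i$ be the standard weights of the factors. For some $a$ prime to $5$, the weight $x_1+ay_1$ is a character of $T$.

Let $C\le W$ be generated by the simultaneous $5$-cycle. Induce this character to $T\rtimes C$, and let $e$ be the integral Euler class.

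A top-degree monomial on $SU(5)/T$ integrates to zero unless its exponents are a permutation of $0,\dots,4$. In that case it gives the sign of the permutation, up to orientation. Hence
$$5\int_{H/(T\rtimes C)}e^4=\int_{H/T}\prod_i(x_i+ay_i)^4=\pm5!\,a^{10}\prod_{i=0}^4\binom4i.$$
The right side is not divisible by $25$, so $T\rtimes C$ is ample.

As a $C$-module, $L/5$ is a sum of two copies of $\mathbb Z[\zeta_5]/5$. Lemma 3.1 applies to each, because $4<5$. Multiplying the two classes shows that $S_1(C)$ is ample. Apply Proposition 2.3(a).

### 5.2. A class at the prime 3

Let $\ell=3$, and put
$$L_4=\Big\{(x,y)\in\mathbb Z^3\oplus\mathbb Z^3:\sum x_i=\sum y_i\Big\}\Big/\mathbb Z(1,\dots,1),\qquad V_4=L_4/3.$$
Let $c_1$ and $c$ cyclically permute the $x_i$ and the $y_i$ respectively. Put $P=\langle c_1,c\rangle$ and $C=\langle c\rangle$.

**Lemma 5.1.** *Some class in $H^{10}(V_4\rtimes P)$ has top coefficient $\Delta_1=\prod_{i<j}(x_i-x_j)$.*

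*Proof.* We construct the class on the larger group $\Gamma=\Gamma_0\rtimes C$, where
$$\Gamma_0=\{(g,t)\in GL_3(\mathbb F_4)\times(\mathbb F_4^\times)^3:\det g=t_1t_2t_3\}/\mathbb F_4^\times.$$
Here $V_4$ is the diagonal subgroup, and $c_1$ is a permutation matrix.

Put $\bar V=(\mathbb F_4^\times)^3/\mathbb F_4^\times$ and $\bar\Gamma=\bar V\rtimes C$. The projection $\Gamma\to\bar\Gamma$ has kernel $SL_3(\mathbb F_4)$, and a section $t\mapsto(\operatorname{diag}t,t)$, $c\mapsto c_1c$.

The involution $(g,t)\mapsto({}^tg^{-1},t^{-1})$, $c\mapsto c$, respects all these maps. Call its two eigenspaces *even* and *odd*; in this proof these words do not refer to degree.

*Step 1: the cohomology of $\Gamma_0$.* Put $B=H^*(\bar V)$, and
$$z=e_2(x)-e_2(y),\qquad w=\prod_i(x_i-y_1).$$
The map $(g,t)\mapsto(g/t_1,t_2/t_1)$ identifies $\Gamma_0$ with $GL_3(\mathbb F_4)\times\mathbb F_4^\times$. By Quillen's calculation [Q3], restriction to $V_4$ is injective and gives
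$$H^*(\Gamma_0)=B\otimes k[z,w]\otimes\Lambda(dz,dw).$$
By Eilenberg–Moore, $H^*(SL_3(\mathbb F_4))=k[z,w]\otimes\Lambda(dz,dw)$.

The classes $dz,z,dw,w$ have degrees $3,4,5,6$ and vanish on the section. The first two are even and the last two are odd. Also $cz=z$ and
$$(c-1)w=(y_1-y_2)z.\tag{2}$$

Write $H^*(C)=\Lambda(\epsilon)\otimes k[s]$, and let $J$ be the augmentation ideal of $kC$. The odd parts of $B^1$ and $B^2$ are both isomorphic to $J$, while $B^0$ and $B^3$ are even. Each $H^i(C;J)$ is one-dimensional. Multiplication by $\epsilon$ is an isomorphism $H^1(C;J)\to H^2(C;J)$, by dimension shifting.

*Step 2: cochains on $\Gamma$.* Use normalized cochains vanishing on the section, and their spectral sequence over $\bar\Gamma$. Its lowest rows are spanned by $dz,z,dw,w$.

The differentials $d_2z$ and $d_2w$ have even coefficients in $H^2(\bar\Gamma)$. Such classes are detected on $\bar V$ and $C$, because $H^1(C;B^1)$ is odd. The coefficients vanish on $\bar V$ by Step 1. They vanish on $C$, whose preimage is $SL_3(\mathbb F_4)\times C$. So $d_2z=d_2w=0$.

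Choose even cocycles $Y,Z$ extending $dz,z$ from the fibre. By parity and vanishing on the section, they also represent $dz,z$ on $\Gamma_0$. The mapping cone of
$$C^*(\bar\Gamma)Y\oplus C^*(\bar\Gamma)Z\longrightarrow C^*(\Gamma,\bar\Gamma)$$
has a spectral sequence starting in row $5$, in which $dw$ and $w$ survive. So there are odd cochains $X,X'$, representing $dw,w$ on the fibre, with
$$\delta X=\phi Z+p_3Y,\qquad\delta X'=\vartheta Z+p_4Y.$$
Here $\phi,\vartheta,p_3,p_4$ are odd cocycles on $\bar\Gamma$, of degrees $2,3,3,4$. Their classes vanish on $\bar V$, since $z$ and $dz$ are independent over $B$.

*Step 3: a relation.* We claim that $\vartheta$ is detected in $H^1(C;B^2)$. Suppose not, and pull back along $\mathbb Z\to C$. Then $\vartheta$ becomes a coboundary on $\bar V\rtimes\mathbb Z$. So does $p_4$, because $B^3$ is even. We can therefore correct $X'$ to a cocycle on $\Gamma_0\rtimes\mathbb Z$.

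Its odd part gives a $C$-invariant class $w+bz+b'$ on $\Gamma_0$, with $b$ a linear form and $b'\in B^6$. By (2), $(c-1)b=y_2-y_1$. This is impossible, since $y_2-y_1$ generates $J$. The claim follows.

By Lemma 3.1 there is an even cocycle $\omega$ on $\bar\Gamma$ extending $\det\in B^2$. The class $\omega\phi$ is odd and vanishes on $\bar V$. The space of such classes in degree $4$ is filtered by subquotients of $H^2(C;J)$ and $H^3(C;J)$. If $[\phi]\ne0$, these are spanned by $\epsilon\vartheta$ and $s\phi$. So, after subtracting a multiple of $s$ from $\omega$, we have in every case
$$\omega\phi-\lambda\epsilon\vartheta=\delta\gamma$$
for some $\lambda\in k$ and some cochain $\gamma$ on $\bar\Gamma$.

*Step 4: the cocycle.* Put
$$R=\omega X+\lambda\epsilon X'-\gamma Z,\qquad p=\omega p_3-\lambda\epsilon p_4.$$
Then $\delta R=pY$. Choose $h$ with $\delta h=Y^2$. Since $p$ has degree $5$, the cochain $RY+ph$ is a cocycle of degree $10$.

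On $\Gamma_0$ we have $\epsilon=0$. Write $\phi=\delta b_1$ and $p_3=\delta b_2$ on $\bar V$. Then $X_0=X-b_1Z-b_2Y$ is a cocycle with class in $dw+Bz+B\,dz$, and
$$RY+ph=\omega X_0Y+(\omega b_1-\gamma)ZY+\delta(\omega b_2h).$$
Its class lies in $\omega\,dw\,dz+B^3z\,dz$. The second term has exterior degree $2$. The first is $\pm\Delta_1\det$, by the Jacobian formula for elementary symmetric functions. ∎

### 5.3. $F_4$, $E_6$ and $E_7$ at the prime 3

Use the standard inclusions $\mathrm{Spin}(8)\le F_4\le E_6\le E_7$. In $W(F_4)$, let $c_1$ and $c$ be the rotations of order $3$ of orthogonal long and short $A_2$ subsystems. Put $P=\langle c_1,c\rangle$ and $C=\langle c\rangle$. The long subsystem gives $SU(3)\le\mathrm{Spin}(8)$. Consider
$$S_1(P)\ \le\ K_1=(SU(3)T)\rtimes C\ \le\ K_2=(\mathrm{Spin}(8)T)\rtimes C\ \le\ G.$$
By Proposition 2.3(a), it suffices to show that each inclusion is ample.

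**The first inclusion.** Over $\mathbb Z_3$, the $D_4$ lattice is unimodular. It is obtained by gluing the two $A_2$ lattices along their discriminant groups, so it is $P$-isomorphic to $L_4\otimes\mathbb Z_3$. Let $L'$ be its orthogonal complement in $L$. Then $T[3]=V_4\oplus L'/3$.

The class $\det$ extends to $(L'/3)\rtimes P$. For $F_4$ we have $L'=0$. For $E_6$, the rank is $2$ and Lemma 3.1 applies. For $E_7$, $L'$ is the $A_1^3$ lattice, which is a permutation lattice for $P$, and we use the wreath product class.

Multiply this class by that of Lemma 5.1. By Lemma 3.2 for the connected group $SU(3)T$, the product has integral $\pm2$ over $K_1/S_1(P)$.

**The second inclusion** has Euler characteristic $192/6=32$.

**The third inclusion** has Euler characteristic $2$ for $F_4$.

For $E_6$, the $27$-dimensional representation restricts to $\mathrm{Spin}(8)$ as $1^3+8_v+8_s+8_c$. Its $24$-dimensional part is $K_2$-stable. Let $f$ be its top Chern class, and let $e=\Delta_{E_6}/\Delta_{D_4}$. Rational localization gives
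$$3\int_{E_6/K_2}f=\sum_{w\in W(E_6)/W(D_4)}w(f/e).$$

Evaluate at a generic point of the Cartan subalgebra of $D_4$, which is regular in $E_6$. Exactly three of the $27$ weights vanish there. So $wf$ vanishes unless $w$ preserves that triple, that is, unless $w\in W(F_4)$.

On this subalgebra $e=\pm f$, because the $48$ roots outside $D_4$ restrict to the $24$ weights, each twice. Also $f$ is $W(F_4)$-invariant. Thus the six surviving terms are equal and the sum is $\pm6$. The integral is $\pm2$.

For $E_7$, the Levi subgroup $E_6T$ has quotient of Euler characteristic $56$. The $27$-dimensional representation extends to it, so the same integral shows that $K_2$ is ample in $E_6T$. ∎

## 6. $E_8$ at the prime 3

Theorem D(a) gives existence for $q\equiv1\pmod9$. By item 2 of §1, Theorem A will follow once we show that $E_8(7)$ has no fundamental class. Throughout this section $k=\mathbb F_3$.

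### 6.1. An extension class

Let $Q$ be a finite group, $V$ a finite $kQ$-module, and $U=V^*$. The complex of $kQ$-modules $C^*(V)$ has Postnikov invariants in $\mathrm{Ext}^2_Q(H^n(V),H^{n-1}(V))$. Up to sign, they induce $d_2$ in the spectral sequence of $V\rtimes Q$. Let
$$\kappa(U)\in\mathrm{Ext}^2_Q(\Lambda^3U,U)$$
be the component from $\Lambda^3U\subset H^3(V)$ to $H^2(V)/\Lambda^2U\cong U$. It is natural in $U$. Its use was suggested by Petrov's class $\alpha$ [P], but we need none of his results.

Let $A,B\subset U^{\otimes3}$ be the trilinear forms symmetric in the first two and the last two variables respectively. There is an exact sequence
$$0\to A\cap B\xrightarrow{f\mapsto(f,-f)}A\oplus B\to U^{\otimes3}\to\Lambda^3U\to0.\tag{3}$$
A form $f\in A$ is the coboundary of $f(x,x,y)$, and a form $f\in B$ is the coboundary of $-f(x,y,y)$.

For $f\in A\cap B$, the cocycle $f(x,x,y)+f(x,y,y)$ represents, up to a fixed sign, the Bockstein of the linear form $f(x,x,x)$. This is checked on lines, where $a^2b+ab^2$ is the Witt cocycle. So, up to sign, $\kappa(U)$ is the pushout of (3) along $f\mapsto f(x,x,x)$.

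From now on let $Q=C_3\times C_3$. Let $M=kQ$, with basis $x_g$, augmentation $\varepsilon$, augmentation ideal $I$, and norm element $\nu\in I$.

**Lemma 6.1.** $\kappa(I)\ne0$.

*Proof.* Define $\rho:M^{\otimes3}\to M$ by sending $x_g^{\otimes3}$ to $x_g$ and the other basis tensors to zero. On symmetric tensors this is the map $f\mapsto f(x,x,x)$. Hence
$$\lambda(f_1+f_2)=\varepsilon\rho(f_1)-\varepsilon^{\otimes3}(f_1)\qquad(f_1\in A,\ f_2\in B)$$
is a well-defined equivariant functional on $\ker(M^{\otimes3}\to\Lambda^3M)$. By pushout it gives a class $\vartheta\in\mathrm{Ext}_Q^1(\Lambda^3M,k)$.

Take $U=I$ in (3), and map its second term to $M$ by $(f_1,f_2)\mapsto\rho(f_1)$. This exhibits $\pm\kappa(I)$ as the Yoneda product of $\vartheta|_{\Lambda^3I}$ with $0\to I\to M\to k\to0$. Since $M$ is injective, it suffices to show that $\vartheta|_{\Lambda^3I}\ne0$.

For $c\ne1$ in $Q$, pull $\vartheta$ back along the $c$-invariant vector $\tau_c=x_1\wedge x_c\wedge x_{c^2}$. Evaluate the resulting class in $H^1(\langle c\rangle)$ at $c$, and call the value $r(c)$. Write $a_i=x_{c^i}$ and omit tensor signs. Then
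$$(c-1)a_0a_1a_2=(a_1a_2a_0+a_1a_0a_2)-(a_1a_0a_2+a_0a_1a_2).$$
The first bracket lies in $B$ and the second in $A$. So $r(c)=2$, and
$$\sum_{c\ne1}r(c)=16\ne0\quad\text{in }k.\tag{4}$$

Suppose that $\vartheta|_{\Lambda^3I}=0$. The Koszul complex $(\Lambda^*M,\partial)$ of $\varepsilon$ is exact, with cycles $\Lambda^*I$. So $\vartheta=\partial^*\eta$ for some
$$\eta\in\mathrm{Ext}^1_Q(\Lambda^2I,k)\cong H^3(Q).$$
The isomorphism holds because $M$ and $\Lambda^2M$ are free.

The Koszul subcomplex
$$0\to k\tau_c\to\Lambda^2k\langle c\rangle\to k\langle c\rangle\to k\to0$$
is the periodicity extension for $\langle c\rangle$. Therefore $r(c)$ is the value of $\eta$ on the image of a fixed generator of $H_3(\mathbb Z/3)$ under $1\mapsto c$.

Now $H^3(Q)$ is spanned by the products $a\,\beta b$ with $a,b\in H^1(Q)$. So $r$ is a quadratic form on $\mathbb F_3^2$, and its values sum to zero. This contradicts (4). ∎

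**Lemma 6.2.** $\kappa(I/k\nu)\ne0$.

*Proof.* Otherwise, by naturality, $\kappa(I)=\nu\circ\varphi$ for some $\varphi\in\mathrm{Ext}^2_Q(\Lambda^3I,k)$. Work in the stable module category, where $I=\Omega k$, and put $Y=\Omega^2\Lambda^3I$.

By Lemma 6.1 and Tate duality, some $\psi:k\to Y$ has $\nu\varphi\psi\ne0$. So $\varphi\psi$ is a nonzero scalar. The Koszul complex gives a triangle
$$\Omega^5k\to Y\to\Omega^2\Lambda^3M.$$

Let $e\in H^8(Q)$ be the product of the Bocksteins of four pairwise independent characters. It is not nilpotent, and it restricts to zero on every proper subgroup. The module $\Lambda^3M$ is a sum of modules induced from proper subgroups, so $e$ annihilates its Tate cohomology.

Hence $\psi e:\Omega^8k\to Y$ factors through $\Omega^5k$. Composing with $\varphi$ expresses $e$ as a product of classes of degrees $3$ and $5$. Then $e^2=0$, a contradiction. ∎

### 6.2. The obstruction

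Let $Q\le S_9=W(A_8)\le W(E_8)$ act regularly. Put $V=T[3]$, and identify $U=V^*$ with $L/3$. We have
$$L=A_8+\mathbb Z\big((1,1,1,0^6)-\tfrac13(1^9)\big).$$
The image of $A_8$ in $U$ is $H=I/k\nu$. The inner product is nondegenerate on $H$, so $U=H\oplus H^\perp$, with $H^\perp$ a trivial line. By Lemma 6.2, $\kappa(U)\ne0$.

**Multiplication by $\Delta$ is a split injection $U\to S^{121}U$, after extending scalars to $\bar k$.** First, no root vanishes on $V^Q$. A root $x_g-x_h$ is nonzero on the fixed vector $\sum_t\chi(t)x_t\in H$, for a suitable $\chi\in\mathrm{Hom}(Q,k)$. A root outside $A_8$ does not lie in $H$, so it is nonzero on $H^\perp$.

Choose $a\in V^Q\otimes\bar k$ with $\Delta(a)\ne0$. Composing multiplication by $\Delta$ with the equivariant map $f\mapsto df_a$ gives
$$x\longmapsto\Delta(a)x+x(a)\,d\Delta_a.$$
The second operator has square zero, because $d\Delta_a(a)=120\Delta(a)=0$. So the composite is invertible, as required.

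Now suppose that $E_8(7)$ has a fundamental class, and take $u\in H^{248}(E_8(7))$ from Proposition 2.3(b). Write $u|_V=\sum u_j$, where $u_j$ has exterior degree $j\in\{0,2,4,6,8\}$. This class is $W$-invariant.

Its top coefficient is anti-invariant of degree $120$, so $u_8=b\Delta\det$ for some $b\in k$. The roots are distinct and nonzero mod $3$, so Lemma 3.2 gives $b\ne0$. Also $u_6=0$, since $-1\in W$ acts by $-1$ on $S^{121}U\otimes\Lambda^6U$.

Consider the spectral sequence of $V\rtimes Q$. Both $u|_V$ and $\Delta$ survive, the latter as the Euler class of $\mathfrak g/\mathfrak t$. Moreover, $d_2$ does not increase exterior degree. Indeed, the filtration by exterior degree is realized by maps of $Q$-equivariant complexes, namely the Leray truncations for $BV\to BT$.

Let $\xi\in H^2(Q;\Lambda^5U\otimes U)$ be the component of $d_2\det$ of exterior degree $5$. The same component of $d_2(u|_V)=0$ gives $\Delta\xi=0$. By the split injection, $\xi=0$.

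On the other hand, apply the coproduct $\mu^*$ induced by addition on $V$. On $H^7(V)$, its component in $\Lambda^5U\otimes U\subset H^5(V)\otimes H^2(V)$ is the projection onto exterior degree $5$. So $\xi$ is that component of $d_2\mu^*\det$.

The Postnikov invariants of $C^*(V)\otimes C^*(V)$ satisfy the Leibniz rule. Hence only the terms of $\mu^*\det$ in $\Lambda^6U\otimes\Lambda^2U$ and $\Lambda^5U\otimes\Lambda^3U$ can contribute to $H^5\otimes H^2$. The first contributes only to $H^5\otimes\Lambda^2U$. The second is the perfect copairing, and it contributes $\pm\kappa(U)$ under the identification
$$H^2(Q;\Lambda^5U\otimes U)\cong\mathrm{Ext}^2_Q(\Lambda^3U,U).$$
Thus $\xi=\pm\kappa(U)\ne0$. This contradiction completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Let $G=\mathrm{Spin}(n)$ and $\mathbf G=\mathrm{Spin}_n(\overline{\mathbb F}_q)$, for the form $\sum x_i^2$. This form is split over $\mathbb F_q$, since $q\equiv1\pmod4$. Let $F$ be the Frobenius map.

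We count minimal primes of maximal dimension. By [Q1, Proposition 11.2]:

- For $H^*(\mathbf G^F)$, they correspond to conjugacy classes of elementary abelian $2$-subgroups of maximal rank.
- For $H^*(LBG)=H_G^*(G)$, they correspond to conjugacy classes of pairs $(E,c)$, where $E\le G$ is elementary abelian of maximal rank and $c\in\pi_0C_G(E)$.

In both $G$ and $\mathbf G$, an elementary abelian subgroup of maximal rank contains $-1$. By simultaneous diagonalization it is conjugate to some $E_{\mathcal C}$, with the doubly even code $\mathcal C$ unique up to permutation of coordinates.

Doubly even codes are self-orthogonal, and self-dual ones exist only when $8\mid n$. So $\dim\mathcal C\le n/2-1$. Equality holds for
$$\mathcal C^0=\mathcal C_7\oplus\mathcal C_7\oplus\mathcal C_8^{(n-14)/8}.$$
Each $E_{\mathcal C}$ lies in $\mathbf G^F$, so both rings have dimension $n/2$.

Fix $E=E_{\mathcal C}$ of maximal rank. Let $\bar C\trianglelefteq\bar N$ be the component groups of its centralizer and normalizer. They are the same in $G$ and $\mathbf G$. Indeed, the normalizer is the preimage of a group generated by signed permutation matrices and by $\prod SO(V_\chi)$, where the $V_\chi$ are the eigenspaces of $\mathcal C$. The preimage of the signed permutations is defined in the Clifford algebra over $\mathbb Z[1/\sqrt2]$. The preimage of $\prod SO(V_\chi)$ is connected unless that product is trivial.

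The contribution of $E$ to the count for $LBG$ is the number of conjugation orbits of $\bar N$ on $\bar C$. By Lang–Steinberg [MT, §21], its contribution for $\mathbf G^F$ is the number of orbits of the twisted action $c\mapsto g^{-1}cF(g)$.

The fixed set of $g$ in the twisted action is
$$\{c\in\bar C:cF(g)c^{-1}=g\}.$$
It is empty or a coset of $C_{\bar C}(g)$. By Burnside's lemma, the twisted action has at most as many orbits as the untwisted one. It has strictly fewer if one of these sets is empty.

Take $\mathcal C=\mathcal C^0$, whose normalizer is finite, and
$$g=\prod_{i=1}^7\frac{1+e_ie_{i+7}}{\sqrt2}.$$
This element normalizes $E$, interchanging the two copies of $\mathcal C_7$. Since $q\equiv5\pmod8$, we have $F(\sqrt2)=-\sqrt2$, so $F(g)=-g$.

The scalar coefficient of an element of the Clifford algebra is the normalized trace of left multiplication, so it is invariant under conjugation. For $g$ it is $2^{-7/2}\ne0$. Hence $g$ and $-g$ are not conjugate, and the fixed set of $g$ is empty.

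Therefore $H^*(\mathbf G^F)$ has strictly fewer minimal primes of dimension $n/2$ than $H^*(LBG)$. ∎

## 8. Proof of Theorem C

Write $X=BG$ for the $\ell$-compact group. Choose a tower of maps $f_s:X\to X_s$ with $\operatorname{colim}H^*(X_s)=H^*(X)$. Take each $X_s$ simply connected, with finitely many nonzero homotopy groups, all finite $\ell$-groups. Postnikov sections of the Bousfield–Kan tower have these properties [BK].

Let $Y_s=X\times_{X_s}LX_s$. There are compatible maps $LX\to Y_s$ over $X$. Eilenberg–Moore gives $\operatorname{colim}H^*(\Omega X_s)=H^*(\Omega X)$. The Serre spectral sequence then gives
$$\operatorname{colim}C^*(Y_s)\simeq C^*(LX).$$

The fibre of $LX\to X$ has finite-dimensional cohomology. So $C^*(LX)$ has a finitely generated semifree model over $C^*(X)$ [FHT], and it is compact in the derived category. For large $s$ there is therefore a module map
$$j:C^*(LX)\to C^*(Y_s)$$
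whose composite with $C^*(Y_s)\to C^*(LX)$ is the identity.

Since $H^*(X)$ is Noetherian [DW], $H^*(LX)$ has finitely many module generators $a_i$. Consider the elements
$$j(1)-1,\qquad j(a_ia_m)-j(a_i)j(a_m),\qquad j(\mathsf Pa_i)-\mathsf Pj(a_i),$$
where $\mathsf P$ is a Steenrod square, reduced power or Bockstein. By instability, only finitely many of them are nonzero. All of them vanish in the colimit, so we may increase $s$ until they vanish. By linearity and the Cartan formula, $j$ then induces a map of $H^*(X)$-algebras over the Steenrod algebra.

The set $[X,X_s]$ is finite, so the stabilizer of $f_s$ has finite index in $\mathrm{Out}(X)$. For $\sigma$ in this stabilizer, a homotopy $f_s\sigma\simeq f_s$ gives a map $X^{h\sigma}\to Y_s$ over $X$. On fibres it is homotopic to $\Omega f_s$, as is the map $LX\to Y_s$. Consider the composite
$$C^*(LX)\xrightarrow{j}C^*(Y_s)\to C^*(X^{h\sigma}).$$
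After applying $k\otimes^{\mathbb L}_{C^*(X)}-$, it induces the identity on $H^*(\Omega X)$.

This functor detects acyclicity of bounded-below modules: as $X$ is simply connected, the lowest cohomology group survives in the bar construction. So the composite is a quasi-isomorphism. On cohomology it preserves products and Steenrod operations. ∎
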